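\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\R{{\mathbb R}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Hilbert functions of Cohen--Macaulay domains]{Hilbert functions of positively graded Cohen--Macaulay domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Hilbert functions of positively graded Cohen--Macaulay domains, and of Gorenstein domains, over an algebraically closed field; all of them come from simplicial affine semigroups. Without the Cohen--Macaulay hypothesis, we give a numerical description in dimension two, and we prove in every dimension that the Hilbert function of a graded domain is that of an affine semigroup.
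\end{abstract}

\maketitle

Let $R=\bigoplus_{m\geq 0}R_m$ be a graded domain of dimension $d$ over an algebraically closed field $k$. (Unless we say otherwise, graded rings are finitely generated over $R_0=k$, with generators of arbitrary positive degrees.) Its \emph{Hilbert function} is $H(m)=\dim_k R_m$, for $m\in\ZZ$. Familiar instances are the plurigenera of a complex variety of general type, the dimensions of the spaces of invariants of a finite group, and the numbers of lattice points in the dilates of a rational polytope.

Macaulay \cite{M27} described the Hilbert functions of all algebras generated in degree one. Stanley \cite{S78} took up the corresponding problem for special classes of rings, allowing generators of any degree, and showed that a Cohen--Macaulay domain is Gorenstein exactly when its Hilbert series is symmetric. For domains, most of what is known consists of necessary conditions, usually under a hypothesis on $R_1$; see \cite{RR89,S91}. There are complete answers for domains generated in degree one that are Cohen--Macaulay of codimension two or Gorenstein of codimension three, going back to Gruson--Peskine \cite{GP78} and De Negri--Valla \cite{DV95}. When $d=1$, graded domains are just numerical semigroup rings.

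Which functions, then, are the Hilbert functions of graded Cohen--Macaulay domains of dimension $d\geq 2$? To our knowledge this has been open even for Gorenstein domains of dimension two.

After dividing all degrees by their greatest common divisor, we may and will assume that $R_m\neq 0$ for $m\gg 0$. For large $m$, the function $H$ agrees with a quasi-polynomial of degree $d-1$. Its leading coefficient is constant, because $H(m+i)\geq H(m)$ whenever $R_i\neq0$. Accordingly, let us call $H\colon\ZZ\to\NN$ a \emph{candidate of dimension $d$} if $H(m)=0$ for $m<0$, $H(0)=1$, and $H$ agrees for $m\gg0$ with a quasi-polynomial
\[
 P(m)=vm^{d-1}+c_{d-2}(m)m^{d-2}+\cdots+c_0(m),\qquad v>0.
\]
We fix a common period $\pi$ of the coefficients $c_i$. The \emph{dual} of $H$ is the function
\[
 W(m)=(-1)^d\big(H(-m)-P(-m)\big).
\]
It vanishes for $m\ll0$, and for $m\gg 0$ it is a quasi-polynomial with period $\pi$ and leading term $vm^{d-1}$. In terms of the rational function $F(t)=\sum H(m)t^m$, one has $\sum W(m)t^m=(-1)^dF(1/t)$. Finally, we call a function on $\ZZ$ \emph{pure of degree $e$} if, on each residue class modulo $\pi$, it either vanishes identically or agrees for large arguments with a nonzero polynomial of degree exactly $e$.

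The following theorem answers the question.

\begin{thm}\label{thm:main}
Let $H$ be a candidate of dimension $d\geq2$, with dual $W$. Then $H$ is the Hilbert function of a graded Cohen--Macaulay domain over $k$ if and only if the following hold, both for $U=H$ and for $U=W$:
\begin{enumerate}[\rm(a)]
\item $U(m)\geq0$ for all $m$;
\item $U(i+j)\geq H(i)+U(j)-1$ whenever $H(i)>0$ and $U(j)>0$;
\item if $U(j)>0$, then $i\mapsto U(i+j)-H(i)$ is pure of degree $d-2$.
\end{enumerate}
In this case $H$ is the Hilbert function of a simplicial affine semigroup whose semigroup ring is Cohen--Macaulay over every field.
\end{thm}

\noindent
Condition (c) is redundant when $d=2$ (Proposition~\ref{prop:two}), but not in general (Example~\ref{eg:purity}). For Gorenstein domains the criterion becomes simpler (Corollary~\ref{cor:gorenstein}).

Necessity rests on classical arguments. Condition (b) is Hopf's lemma, used as in the standard proof of Clifford's theorem \cite[Chapter~III]{ACGH}. Condition (c) comes from embedding $R$ in its canonical module, as in Stanley's work \cite{S78,S91}. The new part is sufficiency. We imitate numerically the operation of cutting by hypersurfaces of very large degree, until we reach a curve. There we write down a semigroup explicitly, and then return to the original dimension by taking cones. The resulting rings generally have generators of large degree, so the theorem does not settle the analogous problem for rings generated in degree one.

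For domains that are not Cohen--Macaulay, the construction gives a numerical characterization in dimension two (Proposition~\ref{prop:two general}). In every dimension, a different argument shows that their Hilbert functions also come from simplicial semigroups (Theorem~\ref{thm:semigroup}).

We recall the two notions on which the proofs depend. A \emph{simplicial affine semigroup} will mean a submonoid $\Gamma\subseteq\NN\times\ZZ^{d-1}$, graded by the first coordinate, which contains $d$ linearly independent vectors $e_1,\ldots,e_d$ of positive degree and lies in the real cone that they span. For any field $K$, the ring $K[\Gamma]=\bigoplus_{\gamma\in\Gamma}K\chi^\gamma$ is a domain. It is finite over $K[\chi^{e_1},\ldots,\chi^{e_d}]$, being a submodule of the finite module spanned by all lattice points of the cone. In particular it is finitely generated of dimension $d$, and its Hilbert function counts the elements of $\Gamma$ in each degree.

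If $R$ is a graded Cohen--Macaulay domain, its graded \emph{canonical module} $\omega$ is a torsion-free Cohen--Macaulay module of rank one. By a theorem of Stanley, the Hilbert series of $\omega$ is $(-1)^dF(1/t)$, so the Hilbert function of $\omega$ is the dual $W$. See \cite[Sections 3.3, 3.6 and 4.4]{BH}.

\bigskip

The proof of Theorem~\ref{thm:main} has three steps: necessity, the construction in dimension two, and the reduction to that case.

\begin{prop}\label{prop:necessary}
The Hilbert function of a graded Cohen--Macaulay domain $R$ of dimension $d\geq 2$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{prop}

\begin{proof}
Let $T$ be $R$ or $\omega$, and let $U$ be its Hilbert function. Then (a) is clear. Suppose $R_i$ and $T_j$ are nonzero. Since $T$ is torsion-free, the kernel of $R_i\otimes T_j\to T_{i+j}$ meets the cone of decomposable tensors only at the origin. This cone has dimension $H(i)+U(j)-1$. As $k$ is algebraically closed, the codimension of the kernel is at least that large, which is (b).

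For (c), a nonzero element of $T_j$ gives an exact sequence
\[
 0\to R\to T(j)\to Q\to0,\qquad \dim_k Q_i=U(i+j)-H(i).
\]
The module $Q$ is torsion. If it is nonzero, it has depth at least $d-1$, so it is Cohen--Macaulay of dimension $d-1$. Choose a homogeneous system of parameters for $Q$ with degrees divisible by $\pi$. Then $Q$ is free over the polynomial ring in these $d-1$ parameters, and so is its summand $\bigoplus_{i\equiv r\ (\mathrm{mod}\ \pi)}Q_i$, for each $r$. Such a summand is therefore zero or of dimension $d-1$. In the second case, the polynomial that eventually gives $\dim_k Q_i$ on this residue class has degree $d-2$.
\end{proof}

The main construction is in dimension two.

\begin{prop}\label{prop:two}
Let $H$ be a candidate of dimension two satisfying {\rm(a)} and {\rm(b)}. For every sufficiently large multiple $M$ of $\pi$, there is a simplicial affine semigroup $\Gamma\subseteq\NN\times\ZZ$ with Hilbert function $H$ such that $K[\Gamma]$ is Cohen--Macaulay for every field $K$. Its cone is spanned by two elements of degree $M$, and its elements of degree $m<M$ are the pairs $(m,y)$ with $0\leq y<H(m)$.
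\end{prop}

By (b), the pairs $(m,y)$ with $0\leq y<H(m)$ already form a semigroup with the right Hilbert function, but it need not be finitely generated. We use the dual function to repair this.

\begin{proof}
Put $w(m)=W(-m)=H(m)-P(m)$. By (a), $w(m)\geq0$ and $w(m)\geq-P(m)$. Note that $P(m+\pi)=P(m)+v\pi$; in particular $v\pi$ is an integer. Condition (b) for $W$ reads
\begin{equation}\label{eq1}
 w(j)\geq H(i)+w(i+j)-1\qquad\text{if } H(i)>0 \text{ and } w(i+j)>0.
\end{equation}
Set $H^+(i)=H(i)$ if $H(i)>0$, and $H^+(i)=P(i)$ otherwise. We claim that for all $i,j\in\ZZ$,
\begin{align}
 P(i+j)&\geq H^+(i)+P(j)-1, \label{eq2}\\
 w(j)&\geq H^+(i)+w(i+j)-1\qquad\text{if } w(i+j)>0. \label{eq3}
\end{align}
Let $q$ be a large multiple of $\pi$. If $H(i)>0$, then \eqref{eq2} is (b) for $H$ at the pair $(i,j+q)$, and \eqref{eq3} is \eqref{eq1}. If $H(i)=0$, then \eqref{eq2} is (b) for $H$ at $(i+q,j+q)$. In this case, applying \eqref{eq1} at $(i+q,j-q)$ gives $-P(j)\geq P(i)+w(i+j)-1$, which implies \eqref{eq3}.

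Now define subsets of $\ZZ$ by
\[
 A_m=\{y \mid 0\leq y<H(m)\},\qquad B_m=\{y\mid y<-w(m)\},\qquad L_m=A_m\cup B_m.
\]
The largest element of $L_m$ is $H^+(m)-1$. Applying \eqref{eq2} $\pi$ times gives $P(\pi m)-P(0)\geq\pi(H^+(m)-1)$, so
\begin{equation}\label{eq4}
 \max L_m\leq vm.
\end{equation}
We next check that
\begin{equation}\label{eq5}
 L_i+L_j\subseteq L_{i+j}\qquad\text{for all } i,j\in\ZZ.
\end{equation}
The inclusion $A_i+A_j\subseteq A_{i+j}$ is (b). By symmetry it remains to consider $L_i+B_j$, which is the set of integers $y<H^+(i)-w(j)-1$. If $w(i+j)>0$, this set lies in $B_{i+j}$ by \eqref{eq3}. If $w(i+j)=0$, then $L_{i+j}$ consists of all $y<P(i+j)$, and the inclusion follows from \eqref{eq2} and $P(j)\geq-w(j)$.

Choose $N\geq0$ with $w(m)=0$ for $m>N$. Then
\begin{equation}\label{eq6}
 L_m=\{y\mid y<P(m)\}\qquad\text{if } m<0 \text{ or } m>N.
\end{equation}
Let $M$ be any multiple of $\pi$ with $M>2N$ and $vM>w(m)$ for all $m\geq0$. We make the sets $L_m$ periodic, by putting
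\[
 L'_{j+\ell M}=L_j+\ell vM\qquad\text{for } 0\leq j<M,\ \ell\in\ZZ.
\]
The set $L'=\{(m,y)\mid y\in L'_m\}$ contains the origin and is invariant under translation by $\pm e_1$, where $e_1=(M,vM)$. By \eqref{eq6}, we have $L'_m=L_m$ throughout the range $N-M<m<M$.

It follows that $L'$ is closed under addition. Indeed, by periodicity it is enough to show $L'_i+L'_j\subseteq L'_{i+j}$ for $0\leq j\leq i<M$. If $i+j<M$, this is \eqref{eq5}. Otherwise $i\geq M/2>N$, so $i-M$, $j$ and $i+j-M$ all lie in the range above. We then apply \eqref{eq5} to $(i-M,j)$ and translate by $e_1$.

The required semigroup is
\[
 \Gamma=\{(m,y)\in L'\mid y\geq0\}.
\]
It contains $e_1$, and it contains $e_2=(M,0)$ because $-vM\in B_0$. By \eqref{eq4} it lies in the cone $0\leq y\leq vm$ spanned by these two vectors. So $\Gamma$ is simplicial, and it has no elements of negative degree. In a degree $0\leq m<M$, its elements are given by $A_m$. In a degree $m=j+\ell M$ with $0\leq j<M$ and $\ell>0$, they correspond to the $y\in L_j$ with $y\geq-\ell vM$. The number of these is
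\[
 H(j)+\ell vM-w(j)=P(j)+\ell vM=P(m)=H(m).
\]

Finally, suppose $\gamma\in\Gamma$ and $\gamma+e_1\in e_2+\Gamma$. Then $\gamma-e_2\in L'$ by periodicity. This vector has the same second coordinate as $\gamma$, so it lies in $\Gamma$, and $\gamma\in e_2+\Gamma$. Hence $\chi^{e_2},\chi^{e_1}$ is a regular sequence in $K[\Gamma]$, which is therefore Cohen--Macaulay.
\end{proof}

\begin{rmk}
Take $H(m)=m$ for $m\geq1$, the Hilbert function of the section ring of a point on an elliptic curve. Here $v=1$, $w(0)=1$ and $N=0$, so $M=2$ is allowed. The semigroup is generated by $(1,0)$, $(2,2)$ and $(3,1)$, and its ring is the hypersurface $z^2=x^4y$, with weights $1,2,3$.
\end{rmk}

To pass to higher dimensions, we need to know that the conditions survive the numerical analogue of taking a hypersurface section.

\begin{lem}\label{lem:section}
Let $H$ be a candidate of dimension $d\geq3$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}. If $a$ is a sufficiently large multiple of $\pi$, then
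\[
 H'(m)=H(m)-H(m-a)
\]
is a candidate of dimension $d-1$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lem}

\begin{proof}
Throughout, $U$ is $H$ or $W$. We first record a companion to (c):
\begin{equation}\label{eq7}
 \text{if } H(i)>0, \text{ then } j\mapsto U(i+j)-U(j)\text{ is pure of degree } d-2.
\end{equation}
For $U=H$ this is (c) itself. For $U=W$, put $D(x)=H(x+i)-H(x)$ and $Q(x)=P(x+i)-P(x)$, so that
\[
 W(i+j)-W(j)=(-1)^{d-1}\big(D(-i-j)-Q(-i-j)\big).
\]
On a residue class where $D$ vanishes identically, so does $Q$. On any other class $Q$ has degree $d-2$, while $D(-i-j)=0$ for $j\gg0$. This proves \eqref{eq7}.

Write $U'(m)=U(m)-U(m-a)$. Since $H(a)>0$ for large $a$, conditions (a) and (b) give $0\leq U'\leq U$. Because $\pi$ divides $a$, the quasi-polynomial $P(m)-P(m-a)$ has period $\pi$ and leading term $(d-1)va\,m^{d-2}$. Thus $H'$ is a candidate of dimension $d-1$, and its dual is $m\mapsto W'(m+a)$. Translating the argument of the dual does not affect the three conditions, so we may check them for $H'$ and $W'$.

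We have already verified (a). If $U'(j)>0$, then $U(j)>0$, so $E(i)=U(i+j)-H(i)$ is pure of degree $d-2\geq1$. Hence $U'(i+j)-H'(i)=E(i)-E(i-a)$ is pure of degree $d-3$, which is (c).

For (b), suppose $H'(i)>0$ and $U'(j)>0$. Then $H(i)>0$ and $U(j)>0$ as well. We must show that
\[
 \delta=U'(i+j)-H'(i)-U'(j)\geq-1.
\]
All constants below depend only on $H$, and not on $a$, $i$ or $j$. Fix $b\geq0$ such that $H$ and $W$ vanish at all $m<-b$, and put $s=i+j$. If $s<a-b$, then $U'(s)=U(s)$, and $\delta\geq U(s)-H(i)-U(j)\geq-1$. So we may assume
\[
 s\geq a-b\geq a/2.
\]

We begin with the case in which $i$ and $j$ are both large. Let $n=d-1\geq2$, write $x_+=\max(x,0)$, and set
\[
 \varphi(x)=v\big(x^n-(x-a)_+^n\big)\qquad\text{for } x\geq0.
\]
The function $\rho(m)=U(m)-vm_+^n$ vanishes for $m\ll0$, and is eventually a quasi-polynomial of period $\pi$ and degree at most $n-1$. Therefore $|\rho(m)-\rho(m-\pi)|$ is bounded by a constant times $(1+m_+)^{n-2}$. Summing $a/\pi$ such differences, we find a constant $C$, valid for both choices of $U$, such that
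\begin{equation}\label{eq8}
 |U'(m)-\varphi(m)|\leq Cas^{n-2}\qquad\text{for } 0\leq m\leq s.
\end{equation}
The derivative $\dot\varphi(x)=vn\big(x^{n-1}-(x-a)_+^{n-1}\big)$ is nondecreasing, and it is at least $vnx^{n-2}\min(x,a)$. The number $\lambda=\max(i,j)$ satisfies $\lambda\geq s/2\geq a/4$, so $\dot\varphi(\lambda)\geq cas^{n-2}$ with $c=vn2^{-n}$. Fix an integer $\kappa\geq(3C+1)/c$. If $i,j\geq\kappa$, then convexity gives
\[
 \varphi(s)-\varphi(i)-\varphi(j)\geq\varphi(\lambda+\kappa)-\varphi(\lambda)-\varphi(\kappa)\geq\kappa cas^{n-2}-v\kappa^n.
\]
Together with \eqref{eq8}, this yields $\delta\geq as^{n-2}-v\kappa^n$, which is nonnegative once $a\geq v\kappa^n$.

In the remaining cases, $-b\leq j<\kappa$ or $0\leq i<\kappa$. In the first case put
\[
 E(z)=U(z+j)-H(z),\qquad x=i,\qquad e=U(j),
\]
and in the second put
\[
 E(z)=U(i+z)-U(z),\qquad x=j,\qquad e=H(i).
\]
Either way,
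\[
 \delta\geq E(x)-E(x-a)-e\qquad\text{and}\qquad x-a\geq-b-\kappa.
\]
The pair $(E,e)$ belongs to a finite list that does not depend on $a$. By (c) or \eqref{eq7}, $E$ is pure of degree $d-2$, and by (b) we have $E(z)\geq e-1\geq0$ for $z\gg0$. If $E$ vanishes on the residue class of $x$, then $e=1$ and $\delta\geq-1$. Otherwise $E$ is eventually given on this class by a nonconstant polynomial with positive leading coefficient. Then $E(z)-E(z-\pi)\geq1$ for all but finitely many $z\geq-b-\kappa$ in the class. Consequently $E(x)-E(x-a)\geq a/\pi-C'$ for a constant $C'$, and $\delta\geq0$ when $a$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. For sufficiency we construct the semigroup by induction on $d$, starting from Proposition~\ref{prop:two}. If $d\geq3$, choose $a$ as in Lemma~\ref{lem:section}, and let $\Gamma'$ be a semigroup of the required kind for $H'$. Let $\Gamma=\Gamma'\times\NN$, with the generator of the second factor in degree $a$. This semigroup is simplicial. Its ring is a polynomial ring in one variable over $K[\Gamma']$, so it is Cohen--Macaulay, with Hilbert series
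\[
 \frac{1}{1-t^a}\sum_m H'(m)t^m=\sum_m H(m)t^m. \qedhere
\]
\end{proof}

\begin{rmk}
Given the rational function $F$, the conditions can be tested in finitely many steps. For $d=2$ and $i,j$ large, the inequality in (b) depends only on the residues of $i$ and $j$. For $d\geq3$, a comparison of leading terms gives a computable bound such that (b) holds when $i$ and $j$ both exceed it, and (c) holds when $j$ exceeds it. What remains concerns finitely many eventually quasi-polynomial functions of one variable.
\end{rmk}

\medskip

For Gorenstein rings, the dual function imposes nothing beyond symmetry.

\begin{cor}\label{cor:gorenstein}
A candidate $H$ of dimension $d\geq2$ is the Hilbert function of a graded Gorenstein domain if and only if
\[
 F(1/t)=(-1)^dt^rF(t)\qquad\text{for some } r\in\ZZ,
\]
and {\rm(b)} and {\rm(c)} hold for $U=H$. Condition {\rm(c)} may be omitted if $d=2$, or if $P$ is a polynomial.
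\end{cor}

\begin{proof}
The functional equation says that $W(m)=H(m-r)$. It holds for a Gorenstein ring, where $\omega$ is a shift of $R$. Conversely, it makes the conditions for $W$ equivalent to those for $H$, so Theorem~\ref{thm:main} provides a Cohen--Macaulay domain $R$. As in \cite[Theorem~4.4]{S78}, a nonzero element of $\omega_r$ gives an injection $R(-r)\to\omega$. It is an isomorphism because the Hilbert functions agree.

For the last assertion, Proposition~\ref{prop:two} covers $d=2$. If $P$ is a polynomial, then $P(i+j)-P(i)$ has degree $d-2$ in $i$ for every $j>0$, so (c) holds for $U=H$.
\end{proof}

For instance, let $h(t)$ be any palindromic polynomial with nonnegative integer coefficients and $h(0)=1$, and let $d\geq2$. The coefficients of $h(t)/(1-t)^d$ form a convex sequence beginning with $1$, so they satisfy (b). This series therefore belongs to a Gorenstein domain, however far $h$ is from being unimodal.

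Purity cannot be dropped from Theorem~\ref{thm:main}, even when $P$ is a polynomial.

\begin{eg}\label{eg:purity}
Let $d=3$ and
\[
 F(t)=\frac{1+t+4t^2+t^3+2t^4+t^5}{(1-t)^3}=1+4t+13t^2+29t^3+\cdots.
\]
Then $-F(1/t)=t^{-2}(F(t)+t)$. So $W(m-2)=H(m)$ for $m\neq1$, and $W(-1)=5$. Condition (a) is clear, and (b) follows from the convexity of $H$ together with $H(i+1)-H(i)\geq4$ for $i\geq1$. However, $W(-2)=1$, and $W(i-2)-H(i)$ is nonzero only at $i=1$. Thus (c) fails, and no Cohen--Macaulay domain has this Hilbert series.
\end{eg}

\bigskip

In the rest of the paper we drop the Cohen--Macaulay hypothesis. In dimension two, this affects only finitely many values of the Hilbert function.

\begin{prop}\label{prop:two general}
A candidate $H$ of dimension two is the Hilbert function of a graded domain if and only if {\rm(b)} holds for $U=H$, and there is a candidate $\widetilde H\geq H$, with the same quasi-polynomial, which satisfies {\rm(a)} and {\rm(b)} together with its dual.
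\end{prop}

\begin{proof}
Let $R$ be a graded domain of dimension two. The proof of (b) for $U=H$ in Proposition~\ref{prop:necessary} applies to $R$. Choose a homogeneous system of parameters $x,y$, and put $\widetilde R=R[1/x]\cap R[1/y]$. This graded ring lies in the normalization of $R$, so it is finite over $R$ and nonnegatively graded, with $\widetilde R_0=k$. The sequence $x,y$ is regular on $\widetilde R$, and $\widetilde R/R$ has finite length. We take $\widetilde H$ to be the Hilbert function of $\widetilde R$.

Conversely, apply Proposition~\ref{prop:two} to $\widetilde H$, with $M$ so large that $H(m)=\widetilde H(m)$ for $m\geq M$. From the resulting semigroup, delete the pairs $(m,y)$ with $m<M$ and $y\geq H(m)$. By (b) for $H$, the remaining set is closed under addition. It still contains the two generators of the cone, so it is a simplicial affine semigroup with Hilbert function $H$.
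\end{proof}

\begin{eg}
Fix $r\geq3$, and let $H(m)=m$ for $1\leq m\leq r$ and $H(m)=m-1$ for $m>r$. This candidate satisfies (b) for $U=H$, so it counts the elements of a graded subsemigroup of $\NN^2$. Yet it is not the Hilbert function of any finitely generated domain. Indeed, the dual of a function $\widetilde H$ as above would have $\widetilde W(-r)\geq1$. For $i\gg0$, condition (b) would then give $i-r+1=\widetilde W(i-r)\geq\widetilde H(i)=i-1$, which is false.
\end{eg}

In higher dimensions we do not give a numerical criterion for arbitrary domains, but the reduction to semigroups remains valid.

\begin{thm}\label{thm:semigroup}
The Hilbert function of a graded domain over an algebraically closed field is the Hilbert function of a simplicial affine semigroup. In particular, the set of such functions does not depend on the field.
\end{thm}

The proof uses the valuation attached to a flag of subvarieties \cite[Section~1]{LM09}. Anderson, K\"uronya and Lozovanu \cite{AKL14} showed that a flag of hyperplane sections has a simplex as its Okounkov body. They also proved finite generation of the semigroup, under suitable hypotheses, when the last section is supported at one point. Related constructions appear in \cite{IW20,KMM23}. We use the flag of \cite{AKL14} after reduction modulo a prime, where such a last section can be found in higher degree. Since we need singular varieties in positive characteristic, we include the argument.

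\begin{proof}
The case $d=1$ is clear, so let $n=d-1\geq1$. The domain $R$ has a graded model over a finitely generated $\ZZ$-subalgebra $A\subseteq k$. After inverting an element of $A$, the model is flat by generic freeness, and its fibers are geometrically integral by \cite[Th\'eor\`eme~9.7.7]{EGA}. All fibers then have the Hilbert function of $R$. Closed points of $\operatorname{Spec}A$ have finite residue fields, so we may assume $k=\overline{\FF}_p$.

Choose $M$ such that $S=\bigoplus_q R_{qM}$ is generated by $S_1=R_M$, and let $c$ be the degree of $X=\Proj S$. By Bertini's theorems \cite[Th\'eor\`eme~6.3]{J83}, general elements $x_1,\ldots,x_{n-1}\in S_1$ cut out an irreducible curve, and they do so transversally at some smooth point $z$ of $X$. Let $C$ be this curve with its reduced structure; it has degree $c$. The line bundle $\OO_C(1)(-cz)$ has degree zero and is defined over a finite field, so it has finite order. Hence $\OO_C(j)$ has a section with divisor $jc\cdot z$, for some $j>0$. After replacing this section by a power, we may lift it to $x_n\in S_j$. Choose $x_0\in S_1$ not vanishing at $z$.

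The forms $x_0,\ldots,x_n$ have no common zero on $X$, so $S$ is finite over the polynomial ring $B=k[x_0,\ldots,x_n]$. Comparing the leading terms of their Hilbert functions shows that the rank is $jc$. Put $u_i=x_i/x_0$ for $1\leq i<n$, and $u_n=x_n/x_0^j$. Then $k(X)$ has degree $jc$ over $K_0=k(u_1,\ldots,u_n)$.

The local equations $u_1,\ldots,u_{n-1}$ and the point $z$ define a flag that is smooth at $z$. Its valuation $\nu\colon k(X)^*\to\ZZ^n$ is surjective, with residue field $k$. In terms of the standard basis $\epsilon_1,\ldots,\epsilon_n$,
\[
 \nu(u_i)=\epsilon_i\quad\text{for } i<n,\qquad \nu(u_n)=jc\,\epsilon_n.
\]
Distinct monomials in the $u_i$ have distinct values, so $\nu(K_0^*)$ has index $jc$ in $\ZZ^n$. The ramification indices of the extensions of a valuation add up to at most the degree of the field extension. Hence $\nu$ is the only extension of $\nu|_{K_0}$ to $k(X)$, and the norm satisfies $\nu(\Nm g)=jc\,\nu(g)$ for $g\in k(X)^*$.

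If $0\neq f\in S_q$, then the norm of $f$ is a homogeneous element of $B$ of degree $qjc$. So $\Nm(f/x_0^q)$ is a polynomial in the $u_i$ of weighted degree at most $qjc$, where $u_n$ has weight $j$ and the others have weight one. Its value is the value of one of its monomials, and therefore
\begin{equation}\label{eq9}
 \nu(f/x_0^q)\in\{y\in\R_{\geq0}^n\mid y_1+\cdots+y_{n-1}+y_n/c\leq q\}.
\end{equation}

Let $\tau$ be a quotient of nonzero homogeneous elements of $R$ with $\deg\tau=1$. For $0\neq f\in R_m$ put $\hat\nu(f)=(m,\nu(f/\tau^m))$, and let $\Gamma$ be the monoid of all these vectors. Since $\nu$ has residue field $k$, the monoid $\Gamma$ has exactly $\dim_k R_m$ elements of degree $m$. Applying \eqref{eq9} to $f^M$ shows that $\hat\nu(f)$ lies in the cone spanned by the linearly independent vectors
\[
 \hat\nu(x_0),\qquad \hat\nu(x_i)=\hat\nu(x_0)+(0,\epsilon_i)\ \ (1\leq i<n),\qquad \hat\nu(x_n)=j\big(\hat\nu(x_0)+(0,c\epsilon_n)\big).
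\]
These vectors belong to $\Gamma$, so $\Gamma$ is a simplicial affine semigroup.
\end{proof}

Non-normal semigroups are unavoidable in Theorems~\ref{thm:main} and~\ref{thm:semigroup}. The canonical module of a normal semigroup ring is spanned by the interior lattice points of the cone \cite[Section~6.3]{BH}, so for such a ring $W(0)=0$. For the section ring of an ample line bundle on a smooth curve, $W(0)$ is the genus. This leaves a question that our construction does not reach: which of the functions in Theorem~\ref{thm:main} are Hilbert functions of \emph{normal} Cohen--Macaulay domains, and does the answer depend on the characteristic?

\end{document}
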